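\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\lag}{lag}

\title{Simpler Deterministic Distributed MIS\\ and Network Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [STOC'23] proved that a maximal independent set can be found deterministically in $\tO(\log^2 n)$ rounds of the \LOCAL model, and that the same holds for maximal matching and for list coloring of vertices and edges. We give a short, self-contained proof of their theorem, with the bound $O(\log^2 n\cdot\log^* n)$.

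\medskip
Our algorithm builds a network decomposition with $O(\log n)$ blocks and weak diameter $O(\log n)$. It uses head starts in the style of Miller, Peng, and Xu, but lets them keep growing, and it outputs one block after every increment. A node stays unclustered only while two centers are nearly tied for it, and such a tie can be used to shrink an exponential potential by a constant factor. The proof needs no hitting sets, concentration bounds, gradual rounding, pipelining, or recursion.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

This paper gives a new proof that the maximal independent set (MIS) problem has deterministic distributed complexity $\tO(\log^2 n)$. The proof consists of one potential function argument and one elementary subroutine, and we prove both in full. We begin with the model and the known results.

\paragraph{Distributed Model:} In Linial's \LOCAL model~\cite{Lin92}, the $n$ nodes of an undirected graph $G=(V,E)$ compute in synchronous rounds. In a round, a node exchanges messages of any length with its neighbors and does any amount of local computation. The nodes have distinct identifiers from $\{1,\dots,N\}$, where $N=\poly(n)$ is known to all of them. Each node has to produce its own part of the output.

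\subsection{State of the Art}

\paragraph{Randomized and deterministic algorithms.} With randomness, $O(\log n)$ rounds suffice for MIS~\cite{Lub86,ABI86}. Deterministic algorithms need $\Omega(\log n/\log\log n)$ rounds~\cite{BBH19}, and Khoury and Schild recently announced this lower bound for randomized algorithms too~\cite{KS26}. The first deterministic polylogarithmic algorithm is due to Rozho\v{n} and Ghaffari~\cite{RG20}. It computes a \emph{network decomposition}~\cite{AGLP89}, which splits the nodes into a few blocks, each made of non-adjacent clusters of small diameter. Faster decompositions~\cite{GGH23} and, separately, local rounding~\cite{FGG23} then brought the complexity to $\tO(\log^3 n)$.

\paragraph{The two proofs of the $\tO(\log^2 n)$ bound.} We know of two earlier proofs, both by Ghaffari and Grunau.

The original proof~\cite{GG23} has three layers. A pipelined sequence of hitting set computations yields clusters of diameter $O(\sqrt{\log n})$, with few clusters next to any node. The marking probabilities of Luby's algorithm are partly rounded inside these clusters, using Chernoff bounds. The local rounding method of~\cite{FGG23} finishes the rounding.

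The second proof~\cite{GG24} computes a network decomposition with $O(\log n)$ blocks and diameter $O(\log n)$ in $\tO(\log^2 n)$ rounds. It rests on a deterministic sampling theorem with two-sided guarantees, itself built on local rounding, and on a recursion that shares work among the blocks. The same paper uses these tools to solve MIS in $\tO(\log^{5/3} n)$ rounds, the best bound we know of.

\subsection{Our Results}

\paragraph{A simpler proof for MIS.} We prove the main theorem of~\cite{GG23} in the following slightly sharper form.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Each of the following problems can be solved deterministically in $O(\log^2 n\cdot\log^* n)$ rounds of the \LOCAL model: MIS, maximal matching, $(\deg+1)$-list vertex coloring, and $(2\deg-1)$-list edge coloring.
\end{restatable}

In the two coloring problems, the goal is a proper coloring from given lists. The list of a node $v$ has at least $\deg(v)+1$ colors, and the list of an edge $\{u,v\}$ has at least $\deg(u)+\deg(v)-1$ colors.

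\paragraph{A simpler network decomposition.} Theorem~\ref{thm:main} follows from the next result by the usual greedy argument. Definition~\ref{def:nd} fixes the terminology.

\begin{restatable}{theorem}{ndthm}\label{thm:nd}
In any graph whose nodes have distinct identifiers from $\{1,\dots,N\}$, a network decomposition with $O(\log N)$ blocks and radius $O(\log N)$ can be computed deterministically in $O(\log^2 N\cdot\log^* N)$ rounds of the \LOCAL model.
\end{restatable}

Compared with the decomposition of~\cite{GG24}, a $\poly(\log\log n)$ factor in the running time becomes $\log^* n$. On the other hand, we measure the radius in $G$ (weak diameter), while they measure it inside the clusters. This makes no difference for Theorem~\ref{thm:main}. We do not reprove the $\tO(\log^{5/3} n)$ bound of~\cite{GG24} or the approximate matching result of~\cite{GG23}.

\subsection{Other Related Work}\label{sec:related}

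Several of our ingredients come from earlier work.

(1) Clustering by head starts is due to Miller, Peng, and Xu~\cite{MPX13}, and is related to the decomposition of Linial and Saks~\cite{LS93}. The rule that clusters a node when its best center leads by more than one is that of Elkin and Neiman~\cite{EN16}.

(2) The closest deterministic algorithms are those of~\cite{GGH23,GG24}. The first derandomizes head starts one increment at a time, using potentials and a pairwise analysis. The second reuses parts of the head starts across blocks. Exponential potentials are a standard tool in derandomization~\cite{Rag88}.

(3) Devroye, Lugosi, and Neu~\cite{DLN13} showed, in the context of online learning, that the lead rarely changes hands among competitors perturbed by independent random walks. The intuition in Section~\ref{sec:intuition} is a form of this phenomenon.

(4) Our subroutine, Lemma~\ref{lem:select}, is an instance of the method of Kawarabayashi and Schwartzman~\cite{KS18}. They run the method of conditional expectations over a weighted version of Kuhn's defective coloring~\cite{Kuh09}, which builds on Linial's color reduction~\cite{Lin92}. A single step of local rounding~\cite{FGG23} works in the same way. We claim no novelty for this lemma, and prove it to keep the paper self-contained.

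What we add is the process that forms a block after every increment, and its analysis by a single potential.

\section{Our Approach}

This section is informal, and the proofs do not depend on it.

\subsection{The previous methods and their barriers}

Give every node $v$ a head start $h(v)$, and let node $u$ rate $v$ by the score $h(v)-d(u,v)$. If $u$ has a clear favorite, it can join the cluster of that favorite, and the resulting clusters are non-adjacent. With geometrically distributed head starts, a constant fraction of the nodes have a clear favorite in expectation. This gives one block.

The derandomization in~\cite{GGH23} builds such head starts in $O(\log n)$ increments, each of which needs communication over distance $O(\log n)$. One block thus costs $\tO(\log^2 n)$ rounds, and all blocks cost $\tO(\log^3 n)$. To save a logarithm, \cite{GG23} uses smaller clusters and allows them to be adjacent, while \cite{GG24} shares the high-order bits of the head starts among blocks. These two devices account for much of the length of those proofs.

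\subsection{One block per increment}\label{sec:intuition}

We do not try to find head starts that suit many nodes at once. It is enough that every node has a clear favorite at \emph{some} moment, because we can use that moment as the index of its block.

Suppose that in every iteration, each node adds $15$ to its head start with probability $1/2$. Every score then grows by $7.5$ per iteration on average. Now take a node $u$ with no clear favorite, so that two nodes are within $1$ of its best score. With probability $3/4$ at least one of the two gains $15$. Hence the best score grows by at least $14\cdot\frac34=10.5$ on average. But the maximum of $n$ scores that each grow at rate $7.5$ can grow at rate $10.5$ for only $O(\log n)$ iterations. So $u$ soon has a clear favorite.

\subsection{Derandomization with one potential}

Say that the \emph{lag} of $v$ at $u$ is the amount by which $v$ trails the best score at $u$. Our potential is the sum of $0.999^{\lag}$ over the unclustered nodes $u$ and the nodes $v$ near them. It starts at no more than $n^2$, and every unclustered node contributes at least $1$.

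To first order, raising a head start has two effects on the potential. The raised node lags less, which is a cost. Also, wherever it is one of the two nearly tied nodes, all lags increase, which is a gain. Choosing the nodes to raise is therefore a problem on a graph with one edge per tie: touch much edge weight while paying little node cost. Any constant margin of gain over cost suffices, and $O(\log^* n)$ rounds on that graph achieve one.

\section{Preliminaries}

\subsection{Definitions and Basic Inequalities}

We write $d(u,v)$ for the distance in the input graph $G$, which is infinite between different components. Logarithms are to base $2$ unless written $\ln$. We use the inequalities $1+z\le e^z$ for all real $z$, and $e^z\le 1+z+z^2$ for $|z|\le1$.

\begin{definition}[Network Decomposition]\label{def:nd}
A network decomposition with $T$ blocks and radius $R$ is a partition of $V$ into possibly empty clusters $C_{t,a}$, indexed by a block $t\in\{1,\dots,T\}$ and a center $a\in V$, such that
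\begin{enumerate}
\item every $u\in C_{t,a}$ has $d(u,a)\le R$, and
\item no edge joins $C_{t,a}$ and $C_{t,a'}$ for $a\ne a'$.
\end{enumerate}
A center need not belong to its cluster. Each node must learn the pair $(t,a)$ of its own cluster.
\end{definition}

\subsection{The selection subroutine}

For a set $S$ of nodes in a multigraph, let $E_S$ be the set of edges with at least one endpoint in $S$. Weights and costs of sets are defined by summation.

\begin{restatable}{lemma}{selectlem}\label{lem:select}
Let $H$ be a loopless multigraph whose nodes have distinct identifiers from $\{1,\dots,N\}$. Suppose that its edges have weights $w(e)\ge0$ and its nodes have costs $c(v)\ge0$, and that the total weight and the total cost both equal $W$. Each node knows its cost and the weights of its edges. Then $O(\log^* N)$ deterministic rounds on $H$ suffice to compute a set $S$ of nodes with
\[
w(E_S)-c(S)\ge W/5.
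\]
\end{restatable}

A uniformly random $S$ achieves $\frac34W-\frac12W=W/4$ in expectation. Appendix~\ref{app:select} gives the deterministic algorithm, which does not need to know $W$.

\section{Clustering}

In this section we prove the decomposition result.

\ndthm*

Let $\rho=0.999$, and let $T=O(\log N)$ be the least positive integer with $\rho^TN^2<1$. Set $R=15T+1$ and $B(u)=\{v\in V: d(u,v)\le R\}$.

\begin{definition}[Score, Lag, Contender]
Given head starts $h\colon V\to\mathbb{Z}_{\ge0}$, define
\[
\score_u(v)=h(v)-d(u,v),\qquad
\best(u)=\max_{v\in V}\score_u(v),\qquad
\lag_u(v)=\best(u)-\score_u(v).
\]
A node $v$ is a \emph{contender} of $u$ if $\lag_u(v)\le1$.
\end{definition}

Every node has at least one contender, namely a node of lag $0$. Algorithm~\ref{alg:nd} maintains the head starts and the set $U$ of unclustered nodes. The graph $G$ never changes. A node that has left $U$ still relays messages, can still be a contender, and can still have its head start raised.

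\begin{algorithm}[ht]
\caption{Network Decomposition}\label{alg:nd}
\smallskip
Start with $U=V$ and $h\equiv0$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Every $u\in U$ that has exactly one contender $a$ joins $C_{t,a}$ and leaves $U$.
\item Every $u$ still in $U$ lets $e_u$ be the pair of its two contenders with the smallest identifiers. Let $H$ be the multigraph on $V$ with one edge $e_u$ for each $u\in U$, and with weights and costs
\[
w(e_u)=\sum_{v\in B(u)}\rho^{\lag_u(v)},\qquad\qquad
c(v)=\sum_{u\in U\cap B(v)}\rho^{\lag_u(v)}.
\]
\item Apply Lemma~\ref{lem:select} to $H$ to get a set $S$. Add $15$ to $h(v)$ for every $v\in S$.
\end{enumerate}
\end{algorithm}

\subsection{The Clusters are Small and Non-Adjacent}

\begin{claim}\label{clm:near}
At all times, every contender of a node $u$ lies in $B(u)$.
\end{claim}
\begin{proof}
We have $\best(u)\ge\score_u(u)\ge0$. A contender $v$ thus has $h(v)-d(u,v)\ge-1$, and so $d(u,v)\le h(v)+1\le15T+1=R$.
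\end{proof}

\begin{claim}\label{clm:sep}
If $u\in C_{t,a}$ and $u'\in C_{t,a'}$ are adjacent, then $a=a'$.
\end{claim}
\begin{proof}
Suppose that $a\ne a'$, and consider Step~1 of iteration $t$. Since $a$ is the only contender of $u$ and scores are integers, $\score_u(a)\ge\score_u(a')+2$. Scores at adjacent nodes differ by at most $1$, so
\[
\score_{u'}(a)\ \ge\ \score_u(a)-1\ \ge\ \score_u(a')+1\ \ge\ \score_{u'}(a').
\]
As $a'$ is a contender of $u'$, so is $a$. But $u'$ has only one contender.
\end{proof}

\subsection{All Nodes Get Clustered}

Define the potential
\[
\Phi=\sum_{u\in U}\ \sum_{v\in B(u)}\rho^{\lag_u(v)}.
\]
The next lemma is the core of the proof.

\begin{lemma}\label{lem:drop}
Each iteration reduces $\Phi$ to at most $\rho$ times its previous value.
\end{lemma}
\begin{proof}
Step~1 only deletes terms from $\Phi$. Let $U$ and $\lag$ refer to the state after Step~1, and let $W$ be the potential at that point. Since $v\in B(u)$ if and only if $u\in B(v)$, the total weight and the total cost in $H$ both equal $W$. So Lemma~\ref{lem:select} applies. Let $x_v\in\{0,1\}$ indicate whether $v\in S$, and let $y_u\in\{0,1\}$ indicate whether $e_u\in E_S$. The guarantee of the lemma reads
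\begin{equation}\label{eq:gain}
\sum_{u\in U}\ \sum_{v\in B(u)}\rho^{\lag_u(v)}\,(y_u-x_v)\ =\ w(E_S)-c(S)\ \ge\ W/5.
\end{equation}

Fix $u\in U$ and $v\in B(u)$, and use primes for values after Step~3. No score decreases in that step. If $y_u=1$, then a contender of $u$ gains $15$, and so $\best(u)$ grows by at least $14$. The score of $v$ grows by exactly $15x_v$. Therefore
\[
\lag'_u(v)\ \ge\ \lag_u(v)+14y_u-15x_v.
\]
Write $\rho=e^{-\eps}$, so that $0<\eps\le1/999$, and put $z=\eps(15x_v-14y_u)$. Then $|z|\le15\eps<1$ and $z^2\le225\eps^2\le\eps$. Also $z\le\eps-15\eps(y_u-x_v)$. Using $e^z\le1+z+z^2$, we obtain
\[
\rho^{\lag'_u(v)}\ \le\ \rho^{\lag_u(v)}\,e^{z}\ \le\ \rho^{\lag_u(v)}\bigl(1+2\eps-15\eps(y_u-x_v)\bigr).
\]
Summing over $u$ and $v$ and applying~\eqref{eq:gain} gives
\[
\Phi'\ \le\ (1+2\eps)W-15\eps\cdot W/5\ =\ (1-\eps)W\ \le\ \rho W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
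Lags are nonnegative, so initially $\Phi\le N^2$. By Lemma~\ref{lem:drop}, at the end $\Phi\le\rho^TN^2<1$. Any node $u\in U$ contributes at least $1$ to $\Phi$, because it has a contender of lag $0$, which lies in $B(u)$ by Claim~\ref{clm:near}. Hence $U$ is empty at the end, and the clusters partition $V$. Claims~\ref{clm:near} and~\ref{clm:sep} give the two properties in Definition~\ref{def:nd}.

We now count the rounds of one iteration. In $R$ rounds, each node $u$ learns the head starts of, and its distances to, all nodes of $B(u)$. By Claim~\ref{clm:near}, this determines $\best(u)$, the contenders of $u$, and $\lag_u(v)$ for all $v\in B(u)$. In $R$ more rounds, each $u$ still in $U$ sends these lags and the pair $e_u$ to all of $B(u)$. Now every node knows its cost, its edges in $H$, and their weights. Both endpoints of $e_u$ lie in $B(u)$, so $2R$ rounds on $G$ simulate one round on $H$. Step~3 therefore takes $O(R\log^* N)$ rounds. The total over all iterations is $O(TR\log^* N)=O(\log^2N\cdot\log^* N)$.
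\end{proof}

\section{MIS, Matching, and Coloring}

It remains to use the decomposition, which we do in the standard way~\cite{AGLP89}.

\mainthm*

\begin{proof}
\emph{MIS and vertex coloring.} Both problems are solved by a sequential greedy algorithm that visits the nodes in any order. For MIS, a node joins the set if no earlier neighbor has joined. For coloring, a node takes the first color on its list that no earlier neighbor has taken, which exists because the list is longer than the degree.

Compute the decomposition of Theorem~\ref{thm:nd}, and process the blocks $t=1,\dots,T$ in turn. For block $t$, every node $a$ gathers the inputs, cluster labels, and earlier decisions within distance $R+1$. This covers $C_{t,a}$ and all its neighbors. Node $a$ runs the greedy algorithm on $C_{t,a}$ in order of identifiers and sends the decisions back. Clusters of the same block are non-adjacent, so their decisions do not affect one another. The outcome is thus that of a sequential greedy run, with the nodes ordered by block, then by center, then by identifier. This stage takes $O(TR)=O(\log^2N)$ rounds.

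\emph{Maximal matching and edge coloring.} A maximal matching of $G$ is an MIS of its line graph. An edge $\{u,v\}$ has degree $\deg(u)+\deg(v)-2$ in the line graph, so the edge coloring problem is $(\deg+1)$-list vertex coloring of that graph. Let each edge be simulated by its endpoint with the smaller identifier, and let it be named by the identifiers of its two endpoints. This gives distinct identifiers from $\{1,\dots,N^2\}$, and one round on the line graph costs $O(1)$ rounds on $G$. So the algorithms above apply with $N^2$ in place of $N$.

Since $N=\poly(n)$, all four running times are $O(\log^2n\cdot\log^* n)$.
\end{proof}

\begin{thebibliography}{GGH+23}
\small

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{J. Algorithms}, 7(4), 1986.

\bibitem[AGLP89]{AGLP89}
B.~Awerbuch, A.~V.~Goldberg, M.~Luby, and S.~A.~Plotkin.
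Network decomposition and locality in distributed computation.
In \emph{FOCS}, 1989.

\bibitem[BBH+19]{BBH19}
A.~Balliu, S.~Brandt, J.~Hirvonen, D.~Olivetti, M.~Rabie, and J.~Suomela.
Lower bounds for maximal matchings and maximal independent sets.
In \emph{FOCS}, 2019.

\bibitem[DLN13]{DLN13}
L.~Devroye, G.~Lugosi, and G.~Neu.
Prediction by random-walk perturbation.
In \emph{COLT}, 2013. arXiv:1302.5797.

\bibitem[EN16]{EN16}
M.~Elkin and O.~Neiman.
Distributed strong diameter network decomposition.
In \emph{PODC}, 2016.

\bibitem[FGG+23]{FGG23}
S.~Faour, M.~Ghaffari, C.~Grunau, F.~Kuhn, and V.~Rozho\v{n}.
Local distributed rounding: Generalized to MIS, matching, set cover, and beyond.
In \emph{SODA}, 2023.

\bibitem[GG23]{GG23}
M.~Ghaffari and C.~Grunau.
Faster deterministic distributed MIS and approximate matching.
In \emph{STOC}, 2023. arXiv:2303.16043.

\bibitem[GG24]{GG24}
M.~Ghaffari and C.~Grunau.
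Near-optimal deterministic network decomposition and ruling set, and improved MIS.
In \emph{FOCS}, 2024. arXiv:2410.19516.

\bibitem[GGH+23]{GGH23}
M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}.
Improved distributed network decomposition, hitting sets, and spanners, via derandomization.
In \emph{SODA}, 2023. arXiv:2209.11669.

\bibitem[KS18]{KS18}
K.~Kawarabayashi and G.~Schwartzman.
Adapting local sequential algorithms to the distributed setting.
In \emph{DISC}, 2018. arXiv:1711.10155.

\bibitem[KS26]{KS26}
S.~Khoury and A.~Schild.
No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model.
arXiv:2610.18215, 2026.

\bibitem[Kuh09]{Kuh09}
F.~Kuhn.
Weak graph colorings: Distributed algorithms and applications.
In \emph{SPAA}, 2009.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21(1), 1992.

\bibitem[LS93]{LS93}
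N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

\bibitem[Lub86]{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM J. Comput.}, 15(4), 1986.

\bibitem[MPX13]{MPX13}
G.~L.~Miller, R.~Peng, and S.~C.~Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\bibitem[Rag88]{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating packing integer programs.
\emph{J. Comput. Syst. Sci.}, 37(2), 1988.

\bibitem[RG20]{RG20}
V.~Rozho\v{n} and M.~Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed derandomization.
In \emph{STOC}, 2020.

\end{thebibliography}

\appendix

\section{The deterministic selection algorithm of Lemma~\ref{lem:select}}\label{app:select}

Following~\cite{Kuh09,KS18}, we first color $H$ so that most of the weight lies on bichromatic edges, and then decide one color class at a time. We make no attempt to optimize constants.

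\subsection{A basic coloring algorithm}

\begin{lemma}\label{lem:color}
In the setting of Lemma~\ref{lem:select}, $O(\log^* N)$ deterministic rounds suffice to color the nodes of $H$ with $O(1)$ colors so that the monochromatic edges have total weight at most $W/5$.
\end{lemma}
\begin{proof}
Start with the identifiers as colors, so that no edge is monochromatic. As long as the colors are strings of $b\ge64$ bits, shorten them in one round as follows.

Let $k=\lceil2\log b\rceil$, and let $\mathbb{F}$ be the field with $2^k\ge b^2$ elements. Let $P_v\in\mathbb{F}[X]$ be the polynomial of degree less than $b$ whose coefficients are the bits of the color of $v$. Say that a bichromatic edge $\{v,v'\}$ \emph{collides} at $z\in\mathbb{F}$ if $P_v(z)=P_{v'}(z)$. The two polynomials are distinct, so the edge collides at fewer than $b$ points, which is less than a $1/b$ fraction of $\mathbb{F}$. Let $W_v$ be the total weight of the edges at $v$. By averaging, $v$ can choose a point $z_v$ such that its edges that collide at $z_v$ weigh at most $W_v/b$. Its new color is $(z_v,P_v(z_v))$.

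If a bichromatic edge $\{v,v'\}$ becomes monochromatic, then it collides at $z_v=z_{v'}$, and so it is counted at both endpoints. Hence the monochromatic weight grows by at most $\frac12\sum_vW_v/b=W/b$.

The new colors have $2k\le4\log b+2$ bits, so after $O(\log^* N)$ rounds the colors have fewer than $64$ bits. Moreover, $4\log b+2\le b/2$ for $b\ge64$, so $b$ at least halves in each round. Summing from the last round backwards, the final monochromatic weight is at most $W(\frac1{64}+\frac1{128}+\cdots)=W/32\le W/5$.
\end{proof}

\subsection{The selection algorithm of Lemma~\ref{lem:select}}

\selectlem*

\begin{proof}
Color $H$ by Lemma~\ref{lem:color}. Let $E_1$ be the set of monochromatic edges and $E_2$ the set of bichromatic edges. For $x\in[0,1]^{V(H)}$, define
\[
F(x)=\sum_{e=\{v,v'\}\in E_1}w(e)\,\frac{x_v+x_{v'}}{2}
\ +\sum_{e=\{v,v'\}\in E_2}w(e)\,(x_v+x_{v'}-x_vx_{v'})
\ -\ \sum_{v}c(v)\,x_v.
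\]
Start with $x_v=1/2$ for all $v$. Then
\[
F(x)=\tfrac12w(E_1)+\tfrac34w(E_2)-\tfrac12W=\tfrac14w(E_2)\ge W/5.
\]

Go through the $O(1)$ color classes, spending one round on each. No monomial of $F$ contains two variables of the same class. So, with the other variables fixed, $F$ is an affine function of the variables of the current class. Each node $v$ of this class computes the coefficient of $x_v$ from its cost, its edge weights, and the colors and current values of its neighbors. It sets $x_v=1$ if the coefficient is positive, and $x_v=0$ otherwise. These simultaneous changes do not decrease $F$.

In the end, $x$ is the indicator vector of a set $S$, and $F(x)\ge W/5$. In the first two sums, an edge $e$ contributes at most $w(e)$ if $e\in E_S$, and nothing otherwise. Hence $w(E_S)-c(S)\ge F(x)\ge W/5$.
\end{proof}

\end{document}
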